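\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Tr{\operatorname{Tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title[]{Pointwise convergence and divergence sets\\
for the Schr\"odinger equation\\
on sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Carleson's pointwise convergence problem for a large class of subelliptic Schr\"odinger equations. The class contains all non-elliptic left-invariant sub-Laplacians on nilpotent Lie groups, of any step, and all complete sub-Riemannian manifolds having a non-degenerate Levi form at some point. Solutions converge almost everywhere to their data for all data in $H^s$ if and only if $s>1$. In particular, the endpoint fails. We also compute the largest Hausdorff dimension of the divergence sets in a range of $s$, and for every $s$ on closed contact manifolds and Heisenberg groups. An example shows that the threshold is not determined by the tangent groups. The proofs rest on complex-phase wave packets which travel without dispersion, and on a way of aligning their peaks over many scales.
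\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about {\it Carleson's problem}: how much Sobolev regularity must an initial datum have for the solution of the Schr\"odinger equation to converge to it almost everywhere as $t\to0$? We study this question for {\it sub-Laplacians}, together with the finer question of the Hausdorff dimension of the set where convergence fails. The setting is described first, and the results are stated in Section~\ref{s:main}.

\subsection{The sub-Laplacian and its Schr\"odinger equation}
Let $M$ be a connected smooth manifold of dimension $n$, without boundary, with a smooth positive measure $dx$. Let $D\subset TM$ be a bracket-generating subbundle with a smooth scalar product $\langle\cdot,\cdot\rangle$, which we extend {\it bilinearly} to complex vectors. Sections of $D$ are called horizontal. We always assume that the Carnot--Carath\'eodory distance $d$ is complete. Balls $B(x,r)$, Hausdorff measures $\mathcal H^\alpha$ and dimensions of subsets of $M$ refer to $d$.

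Let $\nabla$ be the horizontal gradient and $\Delta=\operatorname{div}\nabla$. The non-negative operator $L=-\Delta$ is essentially self-adjoint on $C_c^\infty(M)$, see \cite{Str}. For $s\geq0$, let $H^s$ be the domain of $(1+L)^{s/2}$, so that $H^1$ is the energy space. By the subelliptic estimates of \cite{Hor67}, $H^\infty=\bigcap_sH^s$ embeds continuously in $C^\infty(M)$. We consider the solution $u(t)=e^{-itL}f$ of
\begin{equation}\label{e:S}
i\partial_tu+\Delta u=0,\qquad u(0)=f\in H^s.
\end{equation}

\subsection{Examples of sub-Riemannian structures}
Let $D^\perp\subset T^*M$ be the annihilator of $D$. The {\it Levi form} of $\eta\in D_x^\perp$ is the skew-symmetric form on $D_x$ given by
$$\Lambda_\eta(X,Y)=-\eta([X,Y]).$$
If $\theta$ is a section of $D^\perp$, then $\Lambda_\theta=d\theta|_D$. The structure is {\it contact} if $D$ has corank one and $\Lambda_\eta$ is non-degenerate for all $\eta\neq0$.

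It is {\it equiregular} if, for each $i$, the space $D^i_x$ spanned by the brackets of length at most $i$ has a dimension independent of $x$. In that case, with $D^0=0$ and
$$Q=\sum_{i\geq1}i\,(\dim D^i-\dim D^{i-1}),$$
small balls have measure comparable to $r^Q$, locally uniformly \cite{NSW}, and $M$ has dimension $Q$. We call $M$ {\it standard} in the following two cases:
\begin{itemize}
\item $M$ is compact and equiregular;
\item $M$ is a simply connected nilpotent Lie group, and $D$, $\langle\cdot,\cdot\rangle$ and $dx$ are left-invariant.
\end{itemize}

\begin{example}\label{ex:heis}
Let $\omega(y,y')=\sum_{i,j}\omega_{ij}y_iy'_j=\sum_{r=1}^k(y_{2r-1}y'_{2r}-y_{2r}y'_{2r-1})$. The Heisenberg group $\mathbf H^k$ is $\R^{2k}_y\times\R_z$ with the Lebesgue measure and the orthonormal frame
\begin{equation}\label{e:Vj}
V_j=\partial_{y_j}+\frac12\sum_i\omega_{ij}y_i\,\partial_z,\qquad 1\leq j\leq 2k.
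\end{equation}
It is contact, and $Q=2k+2$. If $F$ is holomorphic near the closed upper half-plane, then $F(z+\frac i4|y|^2-kt)$ solves the Schr\"odinger equation. Travelling waves of this kind were pointed out by Bahouri, G\'erard and Xu \cite{BGX}.
\end{example}

\subsection{Convergence and blow-up, a geometric condition}
Fix $\psi\in C_c^\infty((-2,2),[0,1])$ equal to $1$ on $[-1,1]$. For $f\in L^2(M)$ and $j\geq0$, the functions
$$u_j(t,x)=\big(e^{-itL}\psi(4^{-j}L)f\big)(x)$$
are smooth on $\R\times M$. We use them to give a pointwise meaning to $u$.

\begin{definition}\label{d:points}
A point $x$ is a {\it convergence point} of $f$ if $u_j(\cdot,x)$ converges uniformly on $[0,1]$. The other points form the {\it divergence set} $\mathcal D(f)$.

A point $x$ is a {\it blow-up point} of $f$ if $u_j(\cdot,x)$ converges in $L^2(0,1)$ and its limit is essentially unbounded on $(0,T)$ for every $T\in(0,1)$. These points form the set $\mathcal B(f)$.
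\end{definition}

Both are Borel sets, and $\mathcal B(f)\subset\mathcal D(f)$. At a convergence point, $u(t,x)=\lim_ju_j(t,x)$ is continuous in $t$ and tends to $f(x)=\lim_j\psi(4^{-j}L)f(x)$ as $t\to0$. If $\mathcal B(f)$ has positive measure, then no measurable representative of $u$ converges almost everywhere as $t\to0$. We prove upper bounds for $\mathcal D(f)$ and lower bounds for $\mathcal B(f)$, and we set
$$\alpha(s)=\sup_{f\in H^s}\dim\mathcal D(f).$$

Through the scalar product, $\Lambda_\eta$ defines a skew-symmetric endomorphism of $D_x$. Write its non-zero eigenvalues as $\pm i\lambda_r$ with $\lambda_r>0$, and put $\tau(\eta)=\sum_r\lambda_r$. This is the energy of the lowest Landau level for the magnetic field $\Lambda_\eta$. For $k\geq1$ and $x_0\in M$, consider the following condition.

\medskip

\begin{itemize}
\item[{\bf (C$_k$)}] There is a smooth section $\theta$ of $D^\perp$ near $x_0$ such that, at every point near $x_0$,
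$$\tau(\theta)=1\qquad\text{and}\qquad\operatorname{rank}d\theta=\operatorname{rank}(d\theta|_D)=2k.$$
\end{itemize}

\medskip

\noindent The next statement is proved in Appendix~\ref{a:examples}.

\begin{proposition}\label{p:examples}
\begin{enumerate}
\item If $\Lambda_\eta$ is non-degenerate for some $\eta\in D^\perp_{x_0}$, then {\bf (C$_k$)} holds at $x_0$ with $2k=\operatorname{rank}D$, whatever the scalar product.
\item For a left-invariant structure with $D\neq TM$ on a nilpotent Lie group $G$, or on a quotient $\Gamma\backslash G$ by a discrete subgroup, {\bf (C$_k$)} holds everywhere for some $k\geq1$. If $G$ is stratified and $D$ is its first layer, one can take $2k=\max_\eta\operatorname{rank}\Lambda_\eta$.
\end{enumerate}
\end{proposition}

Point (1) applies at every point of a contact manifold. If $D$ has rank two and $n\geq3$, it applies on a dense open set. For any even rank smaller than $n$, its hypothesis is an open and dense condition on the $1$-jet of $D$ at $x_0$.

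\subsection{Main results}\label{s:main}

\begin{theorem}\label{t:ae}
Let $M_0$ be the open set of points at which {\bf (C$_k$)} holds for some $k\geq1$.
\begin{enumerate}
\item If $s>1$ and $f\in H^s$, then $\mathcal D(f)$ has measure zero.
\item For every $f$ in a dense $G_\delta$ subset of $H^1$, almost every point of $M_0$ is a blow-up point of $f$.
\end{enumerate}
Hence, if $M_0\neq\emptyset$, the solutions of \eqref{e:S} converge almost everywhere to their data for all $f\in H^s$ if and only if $s>1$.
\end{theorem}

\begin{theorem}\label{t:dim}
Assume that $M$ is standard.
\begin{enumerate}
\item If $1\leq s\leq Q/2$, then $\alpha(s)\leq Q+2-2s$. If $s>Q/2$ and $f\in H^s$, then $\mathcal D(f)=\emptyset$.
\item Assume that {\bf (C$_k$)} holds at some point and that $1\leq s\leq k+1$. Then
$$\mathcal H^{Q+2-2s}(\mathcal B(f))>0$$
for every $f$ in a dense $G_\delta$ subset of $H^s$. In particular, $\alpha(s)=Q+2-2s$.
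\end{enumerate}
\end{theorem}

For instance, on every non-abelian stratified group, the generic solution of finite energy blows up at almost every point, and $\alpha(s)=Q+2-2s$ at least for $1\leq s\leq2$. In the contact case $k+1=Q/2$, so that all exponents are covered.

\begin{corollary}
On a Heisenberg group, and on a closed contact manifold with any scalar product and any smooth measure,
$$\alpha(s)=\min(Q,\,Q+2-2s)\qquad\text{for }0\leq s\leq Q/2,$$
and the supremum defining $\alpha(s)$ is attained. For $s>Q/2$, all divergence sets are empty.
\end{corollary}

The problem was raised on the line by Carleson \cite{Car}, and there the answer is $s\geq1/4$ \cite{Car,DK}. On $\R^n$, the threshold is $n/(2n+2)$ by the works of Bourgain \cite{Bou}, Du, Guth and Li \cite{DGL}, and Du and Zhang \cite{DZ}. On the standard torus of dimension $n\geq2$ it is $n/(n+2)$, see \cite{CLS} for sufficiency and \cite{CGZ,GT} for necessity. According to the recent preprints \cite{OAI,LWW}, convergence holds at the threshold in both geometries, which is the opposite of what we find here. For general closed Riemannian manifolds we refer to \cite{WZ}. The study of the size of divergence sets goes back to \cite{SS,BBCR}, and sharp results on tori are given in \cite{GT}.

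\medskip

The positive parts of our theorems use classical arguments. Theorem~\ref{t:ae}(1) is essentially Cowling's theorem \cite{Cow}, which holds for any self-adjoint operator, and Theorem~\ref{t:dim}(1) combines it with a trace inequality. What is new is that these bounds, which take no advantage of dispersion, are exact. The closest earlier result known to us is due to Zienkiewicz \cite{Zie}, who showed that on the Heisenberg groups the local $L^2$ maximal estimate fails for $s<1$. We are not aware of earlier sharp results in higher step or for variable coefficients. The failure of the endpoint and the value of $\alpha(s)$ appear to be new even on $\mathbf H^1$.

\begin{remark}\label{r:limits}
Some hypothesis beyond $D\neq TM$ is needed in Theorem~\ref{t:ae}(2). Appendix~\ref{a:counter} gives a structure on $\R^4$ for which $s>1/2$ suffices. Its tangent group at every point is $\mathbf H^1\times\R$, on which $s>1$ is necessary. We do not determine the threshold when $M_0=\emptyset$. For structures which are not contact, we also do not determine $\alpha(s)$ in the range $k+1<s\leq Q/2$.
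\end{remark}

\subsection{Strategy of the proof}
A solution with $L\sim R^2$ varies on the time scale $R^{-2}$. Taking a supremum in time therefore costs at most a factor $R$ in $L^2$. This gives the positive results, in Sections~\ref{s:tools} and~\ref{s:suff}. The factor $R$ is lost when a peak of duration $R^{-2}$ passes over every point, as happens for sums of the waves of Example~\ref{ex:heis}.

\medskip

The first step towards the negative results is to find such waves under {\bf (C$_k$)}. The underlying phenomenon, a drift at bounded speed transversally to $D$, is known in special geometries. It governs the quantum limits of three-dimensional contact manifolds \cite{CHT}. On groups of Heisenberg type, Fermanian Kammerer and Letrouit \cite[Appendix C]{FL} constructed wave packets in the lowest Landau level which follow the drift for times of order one. Our packets also lie in that level. We build them with a complex phase, as in the method of Gaussian beams \cite{Ral}, so that no group structure is needed. The equations for the phase and the amplitude have one obstruction, and it vanishes because $\tau(\theta)$ is constant. The packets solve \eqref{e:S} only up to a source term of their own size, but this suffices on a short time interval independent of $R$.

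\medskip

The second step deals with the endpoint. At each frequency, we add up packets to get a wave of bounded $H^s$ norm whose real part exceeds $1/2$, at some time, at each point of a given set. We then place the peaks of each new frequency inside those of the previous one. The mean of $J$ such waves still has peaks of height $1/2$, while its norm is $O(J^{-1/2})$ by almost orthogonality. Baire's theorem finishes the proof. Both steps are carried out in Section~\ref{s:nec}.

\section{Sobolev spaces and fractal measures}\label{s:tools}

\subsection{Trace inequalities}
For an integer $m\geq0$ and $R\geq1$, we set
$$\|f\|_{m,R}=\|(1+R^{-2}L)^mf\|_{L^2(M)}.$$
These norms increase with $m$ and are preserved by $e^{-itL}$.

\begin{definition}
Let $\gamma\geq0$. A finite positive Borel measure $\mu$ with compact support is {\it $\gamma$-admissible} if there are $m$ and $C$ such that
\begin{equation}\label{e:trace}
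\|f\|_{L^2(\mu)}\leq CR^{\gamma/2}\|f\|_{m,R}\qquad\text{for all }f\in H^\infty\text{ and }R\geq1.
\end{equation}
\end{definition}

On any $M$, a compactly supported measure $\mu\leq C\,dx$ is $0$-admissible.

\begin{lemma}\label{l:trace}
Assume that $M$ is standard and that $0\leq\gamma\leq Q$. If $\mu$ is finite, has compact support, and satisfies $\mu(B(x,r))\leq Cr^{Q-\gamma}$ for all $x\in M$ and all small $r$, then $\mu$ is $\gamma$-admissible.
\end{lemma}

\begin{proof}
As $\mu$ is finite, the bound on balls holds for all $r>0$. The kernel of $e^{-hL}$ satisfies $\int p_h(x,x')dx'\leq1$ and
$$0\leq p_h(x,x')\leq Ch^{-Q/2}e^{-c\,d(x,x')^2/h},\qquad 0<h\leq1,$$
see \cite{JS} in the compact case and \cite[Chapter IV]{VSC} for nilpotent groups. Summing over dyadic annuli gives $\int p_h(x,x')d\mu(x)\leq Ch^{-\gamma/2}$ for $h\leq1$. By the Cauchy--Schwarz inequality, $|e^{-hL}g(x)|^2\leq\int p_h(x,x')|g(x')|^2dx'$. Using the semigroup property when $h>1$, we get
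$$\|e^{-hL}g\|_{L^2(\mu)}\leq C(1+h^{-\gamma/4})\|g\|_{L^2},\qquad h>0.$$
Take $m>\gamma/4$ and $g=(1+R^{-2}L)^mf$. Then
$$f=\frac1{(m-1)!}\int_0^\infty h^{m-1}e^{-h}\,e^{-hR^{-2}L}g\,dh,$$
with convergence in $H^\infty$. Minkowski's inequality yields \eqref{e:trace}.
\end{proof}

\subsection{A maximal inequality}
For $h\in C^1([0,T])$, integrating $(|h|^2)'$ gives
\begin{equation}\label{e:sob}
\sup_{[0,T]}|h|^2\leq|h(0)|^2+R^2\int_0^T\big(|h|^2+|R^{-2}h'|^2\big)dt.
\end{equation}
Combining this with \eqref{e:trace}, we obtain the following.

\begin{lemma}\label{l:max}
Let $\mu$ be $\gamma$-admissible, and let $m$ be as in \eqref{e:trace}. For $T>0$, $R\geq1$ and $h\in C^1([0,T],H^\infty)$,
$$\int\sup_{0\leq t\leq T}|h(t,x)|^2d\mu(x)\leq CR^\gamma\|h(0)\|^2_{m,R}+CR^{\gamma+2}\int_0^T\big(\|h(t)\|_{m,R}^2+\|R^{-2}\partial_th(t)\|^2_{m,R}\big)dt,$$
where $C$ does not depend on $T$, $R$ or $h$.
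\end{lemma}

\section{Proof of the sufficiency of the regularity conditions}\label{s:suff}

\begin{proposition}\label{p:suff}
Let $\mu$ be $\gamma$-admissible and let $f\in H^s$.
\begin{enumerate}
\item If $s>\gamma/2$, then for $\mu$-almost every $x$ the sequence $u_j(\cdot,x)$ has a limit $u(\cdot,x)$ in $L^2(0,1)$. The map $f\mapsto u$ is bounded from $H^s$ to $L^2((0,1)\times M,dt\,d\mu)$.
\item If $s>1+\gamma/2$, then $\mu(\mathcal D(f))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_0=\psi(L)f$ and $f_j=\psi(4^{-j}L)f-\psi(4^{1-j}L)f$ for $j\geq1$, so that $u_j=\sum_{l\leq j}e^{-itL}f_l$. For $R=2^j$, the spectral theorem gives $\|f_j\|_{m+1,R}\leq C2^{-js}\|f\|_{H^s}$. By \eqref{e:trace} and Lemma~\ref{l:max},
\begin{align}
\sup_t\|e^{-itL}f_j\|_{L^2(\mu)}&\leq C2^{j(\gamma/2-s)}\|f\|_{H^s},\label{e:dy1}\\
\Big\|\sup_{0\leq t\leq1}|e^{-itL}f_j|\Big\|_{L^2(\mu)}&\leq C2^{j(1+\gamma/2-s)}\|f\|_{H^s}.\label{e:dy2}
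\end{align}
Both claims follow by summing over $j$.
\end{proof}

Theorem~\ref{t:ae}(1) follows by taking for $\mu$ the restriction of $dx$ to a compact set.

\begin{proof}[Proof of Theorem~\ref{t:dim}(1)]
For $s=1$ there is nothing to prove. Let $1<s\leq Q/2$ and $Q+2-2s<\alpha\leq Q$. Suppose that $\mathcal H^\alpha(\mathcal D(f))>0$. Frostman's lemma holds for Borel subsets of complete separable metric spaces, see \cite{How} and \cite[Chapter 8]{Mat}. It provides a non-zero finite measure $\mu$, supported in a compact subset of $\mathcal D(f)$, with $\mu(B(x,r))\leq Cr^\alpha$. By Lemma~\ref{l:trace}, $\mu$ is $(Q-\alpha)$-admissible. Since $s>1+(Q-\alpha)/2$, this contradicts Proposition~\ref{p:suff}(2).

If $s>Q/2$, apply \eqref{e:dy1} to the Dirac mass at $x$, which is $Q$-admissible. It shows that $x$ is a convergence point.
\end{proof}

\section{Travelling wave packets and the necessity of the regularity conditions}\label{s:nec}

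In this section {\bf (C$_k$)} holds at a point $x_0$.

\subsection{Travelling wave packets}
The form $\theta$ is nowhere zero and vanishes on $D$, while $(d\theta)^k$ does not vanish on $D$. Hence $\theta\wedge(d\theta)^k\neq0$. Moreover $(d\theta)^{k+1}=0$. By Darboux's theorem for $1$-forms \cite[Chapter II, \S3]{BCG}, there are coordinates
$$x=(y,z,w)\in\R^{2k}\times\R\times\R^{n-2k-1},$$
centred at $x_0$, in which
\begin{equation}\label{e:darboux}
\theta=dz-\tfrac12\,\omega(y,dy).
\end{equation}
The variable $w$ is absent in the contact case. Our packets will concentrate near the submanifolds $\{y=a\}$. We write $\rho=|y-a|$, and $O(\rho^j)$ stands for a smooth function of $(a,x)$ vanishing to order at least $j$ on $\{y=a\}$.

\begin{proposition}\label{p:phase}
There are $r_0\in(0,1)$, $c>0$, a coordinate neighbourhood $U$ of $x_0$, a compact set $K\subset U$, and complex-valued functions $\phi_a(x)$, $A_a(x)$, smooth in $(a,x)$ for $|a|\leq r_0$ and $x\in U$, with the following properties. The function $A_a$ is supported in $K$, one has $A_a(a,z,w)=1$ for $|z|,|w|\leq r_0$, and
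\begin{gather}
\phi_a=z-\tfrac12\omega(a,y)+O(\rho^2),\qquad\Im\phi_a\geq c\rho^2,\qquad\nabla\phi_a=O(\rho),\label{e:phase}\\
\langle\nabla\phi_a,\nabla\phi_a\rangle=O(\rho^4),\label{e:eik}\\
2\langle\nabla\phi_a,\nabla A_a\rangle+(\Delta\phi_a-i)A_a=O(\rho^2).\label{e:transp}
\end{gather}
\end{proposition}

The proof is given in Section~\ref{s:phase}. Fix $\varphi\in C_c^\infty((1,2))$ with integral $1$, and let
$$F(\zeta)=\int\varphi(\lambda)e^{i\lambda\zeta}d\lambda.$$
Then $F$ is entire and $F(0)=1$. Integration by parts gives $|F^{(l)}(\zeta)|\leq C_{l,N}(1+|\zeta|)^{-N}$ for $\Im\zeta\geq0$. For $R\geq1$, $|a|\leq r_0$ and $b\in\R$, we define the {\it travelling wave packet} and its remainder by
$$v_{a,b}(t,x)=A_a(x)\,F\big(R^2(\phi_a(x)-t-b)\big),\qquad\mathcal R_{a,b}=(i\partial_t+\Delta)v_{a,b}.$$
They are extended by zero outside $U$. Their localization is measured by the weight
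$$W_{a,b}(t,x)=\big(1+R|y-a|\big)\big(1+R^2|z-\tfrac12\omega(a,y)-t-b|\big).$$

\begin{lemma}\label{l:packet}
For all $m$ and $N$, uniformly in $R,a,b,t$,
$$|(1+R^{-2}L)^mv_{a,b}|+|(1+R^{-2}L)^m\mathcal R_{a,b}|\leq C_{m,N}\,\mathbf 1_K\,W_{a,b}^{-N}.$$
\end{lemma}

\begin{proof}
Consider the finite sums of terms
\begin{equation}\label{e:class}
R^jh(a,x)\,F^{(l)}\big(R^2(\phi_a-t-b)\big),
\end{equation}
where $j\in\Z$, $l\geq0$, and $h=O(\rho^{\max(j,0)})$ is supported in $\{x\in K\}$. The packet $v_{a,b}$ is such a term. We have
$$\mathcal R_{a,b}=R^4A_a\langle\nabla\phi_a,\nabla\phi_a\rangle F''+R^2\big(2\langle\nabla\phi_a,\nabla A_a\rangle+(\Delta\phi_a-i)A_a\big)F'+(\Delta A_a)F,$$
so $\mathcal R_{a,b}$ is such a sum, by \eqref{e:eik} and \eqref{e:transp}.

If $X$ is horizontal, then $R^{-1}X$ maps \eqref{e:class} to $R^{j-1}(Xh)F^{(l)}+R^{j+1}h\,(X\phi_a)F^{(l+1)}$. This is of the same type because $X\phi_a=O(\rho)$. The class is also stable under multiplication by $R^{-1}$, and hence under $R^{-2}L$. Finally, \eqref{e:phase} implies
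$$|\phi_a-t-b|\geq c'\big(\rho^2+|z-\tfrac12\omega(a,y)-t-b|\big).$$
The decay of $F^{(l)}$ then shows that \eqref{e:class} is bounded by $C_N\mathbf 1_KW_{a,b}^{-N}$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:phase}}\label{s:phase}

\subsubsection{An adapted frame}
By \eqref{e:darboux}, $d\theta$ is the pull-back of $-\omega$ by the map $y$. Since $d\theta|_D$ has rank $2k$, the map $dy:D\to\R^{2k}$ is onto. Let $(Y_l)$ be an orthonormal frame of its kernel, which may be trivial. Let $X_1,\dots,X_{2k}$ be the frame of the orthogonal complement of this kernel in $D$ such that $X_jy_i=\delta_{ij}$. All these fields are annihilated by $\theta$. Hence each $Y_l$ involves only derivatives in $w$, and
$$X_j=V_j+c_j(y,z,w)\cdot\partial_w,$$
with $V_j$ as in \eqref{e:Vj}. Let $G=(g^{ij})$ be the inverse of the matrix $(\langle X_i,X_j\rangle)$. Then
\begin{equation}\label{e:Delta}
\langle\nabla f,\nabla h\rangle=\sum_{i,j}g^{ij}X_if\,X_jh+\sum_lY_lf\,Y_lh,\qquad\Delta=\sum_{i,j}g^{ij}X_iX_j+\sum_lY_l^2+X_0,
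\end{equation}
where $X_0$ is horizontal. The eigenvalues of the matrix $G\omega$ are $\pm i\lambda_1,\dots,\pm i\lambda_k$. Thus the hypothesis $\tau(\theta)=1$ reads
\begin{equation}\label{e:tau}
\tfrac12\Tr\sqrt{-(G\omega)^2}=1\qquad\text{at every point.}
\end{equation}

\subsubsection{Coordinates adapted to $\{y=a\}$}
Set
$$\xi=y-a,\qquad\tilde z=z-\tfrac12\omega(a,y),\qquad\tilde w=w-\sum_j\xi_j\,c_j(a,z,w).$$
For small $a$ these are coordinates on a fixed neighbourhood of $x_0$, and they depend smoothly on $a$. On $\{\xi=0\}$ we have $(\tilde z,\tilde w)=(z,w)$. Writing $\partial_j=\partial_{\xi_j}$, a direct computation gives
\begin{equation}\label{e:fields}
X_j=\partial_j+\frac12\sum_i\omega_{ij}\xi_i\,\partial_{\tilde z}+O(\rho)\cdot\partial_{\tilde w},\qquad Y_l=O(1)\cdot\partial_{\tilde w}.
\end{equation}
Below, a {\it polynomial} means a polynomial in $\xi$ whose coefficients are smooth functions of the parameters $(a,\tilde z,\tilde w)$. We expand $G=G_0+G_1+O(\rho^2)$, and we look for
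$$\phi=\tilde z+\phi_2+\phi_3,\qquad A=1+A_1.$$
Here $G_p=(g_p^{ij})$, $\phi_p$ and $A_p$ are homogeneous polynomials of degree $p$. Put
$$\ell_j=\frac12\sum_i\omega_{ij}\xi_i+\partial_j\phi_2,\qquad\mathcal V=2\sum_{i,j}g_0^{ij}\ell_i\,\partial_j.$$
From \eqref{e:fields} we get
$$X_j\phi=\ell_j+\partial_j\phi_3+O(\rho^3),\qquad X_iX_j\phi=\partial_i\ell_j+\partial_i\partial_j\phi_3+O(\rho^2),$$
while $Y_l\phi$ and $Y_l^2\phi$ are $O(\rho^2)$. In particular $\nabla\phi=O(\rho)$. Substituting in \eqref{e:Delta}, we find
\begin{align}
\langle\nabla\phi,\nabla\phi\rangle&=\sum_{i,j} g_0^{ij}\ell_i\ell_j+\Big(\sum_{i,j} g_1^{ij}\ell_i\ell_j+\mathcal V\phi_3\Big)+O(\rho^4),\label{e:exp1}\\
\Delta\phi&=\sum_{i,j} g_0^{ij}\partial_i\ell_j+q_1+O(\rho^2),\label{e:exp2}\\
2\langle\nabla\phi,\nabla A\rangle&=\mathcal VA_1+O(\rho^2).\label{e:exp3}
\end{align}
The term $q_1$ is homogeneous of degree one and is given by
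\begin{equation}\label{e:q1}
q_1=\sum_{i,j} g_1^{ij}\partial_i\ell_j+\sum_{i,j} g_0^{ij}\partial_i\partial_j\phi_3+\sum_j(X_0\xi_j)|_{\xi=0}\,\ell_j.
\end{equation}

\subsubsection{The quadratic part of the phase}
We take
$$\phi_2=\frac i4\,\xi\cdot S\xi,\qquad S=G_0^{-1}\sqrt{-(G_0\omega)^2}.$$
The bilinear form $S$ depends smoothly on the parameters, and its definition is invariant under linear symplectic changes of the variable $\xi$.

Fix the parameters. By Williamson's normal form, such a change brings $G_0$ to the form $\operatorname{diag}(\lambda_1,\lambda_1,\dots,\lambda_k,\lambda_k)$. We use these coordinates only to check algebraic identities, so they need not depend smoothly on the parameters. In them $S$ is the identity; in particular $S$ is symmetric and positive definite. With $\zeta_r=\xi_{2r-1}+i\xi_{2r}$, we have
$$\ell_{2r-1}=\frac i2\zeta_r,\qquad\ell_{2r}=\frac12\zeta_r,\qquad\mathcal V=2i\sum_r\lambda_r\zeta_r\partial_{\zeta_r},\qquad\sum_{i,j} g_0^{ij}\partial_i\partial_j=4\sum_r\lambda_r\partial_{\zeta_r}\partial_{\bar\zeta_r}.$$
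It follows that
\begin{equation}\label{e:lead}
\sum_{i,j} g_0^{ij}\ell_i\ell_j=0,\qquad\sum_{i,j} g_0^{ij}\partial_i\ell_j=i\sum_r\lambda_r=i.
\end{equation}

Let $\mathcal I$ be the ideal of $\mathbb C[\xi]$ generated by the $\ell_j$, or equivalently by the $\zeta_r$. Each monomial in $(\zeta,\bar\zeta)$ is an eigenvector of $\mathcal V$. The eigenvalue is non-zero as soon as the monomial contains some $\zeta_r$, because all $\lambda_r$ are positive. So $\mathcal V$ is invertible on each homogeneous component of $\mathcal I$ and of $\mathcal I^2$. As the parameters vary, these components have constant dimension and are spanned by smooth sections. They are therefore smooth vector bundles, on which $\mathcal V^{-1}$ is smooth.

\subsubsection{The correction terms}
Since $\sum g_1^{ij}\ell_i\ell_j\in\mathcal I^2$, we may define
$$\phi_3=-\mathcal V^{-1}\Big(\sum_{i,j} g_1^{ij}\ell_i\ell_j\Big)\in\mathcal I^2.$$
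Then \eqref{e:exp1} and \eqref{e:lead} give \eqref{e:eik}.

We claim that $q_1\in\mathcal I$. This is clear for the third sum in \eqref{e:q1}. It holds for the second sum because $\partial_{\zeta_r}\partial_{\bar\zeta_r}$ maps $\mathcal I^2$ into $\mathcal I$. As $G_1$ is symmetric, the first sum equals $\frac i2\Tr(G_1S)$. To compute it, differentiate \eqref{e:tau} in the direction $\xi$ at $\xi=0$. In the normal form coordinates, $G_0$ commutes with $\omega$, one has $\omega^2=-\mathrm{Id}$, and $\sqrt{-(G_0\omega)^2}=G_0$. We obtain
$$0=-\frac14\Tr\Big(G_0^{-1}\big(G_0\omega G_1\omega+G_1\omega G_0\omega\big)\Big)=\frac12\Tr G_1=\frac12\Tr(G_1S).$$
This proves the claim. We set $A_1=-\mathcal V^{-1}q_1$. By \eqref{e:exp2}, \eqref{e:exp3} and \eqref{e:lead}, the amplitude $A=1+A_1$ satisfies \eqref{e:transp}.

\subsubsection{Cutting off}
Let $\phi_a=\phi$. If $U$ and $|a|$ are small enough, then $\Im\phi_a\geq c\rho^2$ on $U$, and \eqref{e:phase} holds. Let $\chi=\chi_1(\xi)\chi_2(\tilde z,\tilde w)$, where $\chi_1$ and $\chi_2$ are cut-off functions equal to $1$ near the origin. We take their supports so small that, for small $a$, the function $\chi$ is supported in a fixed compact set $K\subset U$.

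By \eqref{e:fields}, $X_j\chi=O(\rho)$. Since $X_j\phi=O(\rho)$ and $Y_l\phi=O(\rho^2)$, it follows that $\langle\nabla\phi,\nabla\chi\rangle=O(\rho^2)$. Therefore $A_a=\chi\,(1+A_1)$ still satisfies \eqref{e:transp}. Choosing $r_0$ small completes the proof. \qed

\subsection{Superposition at one frequency}\label{s:one}
Fix $\gamma\in[0,2k]$ and put
$$s=1+\gamma/2,\qquad\kappa=2k-\gamma.$$
If $\gamma>0$, we assume that $M$ is standard.

Choose a compact set $E\subset\{|y|\leq r_0\}$ and a probability measure $\nu$ on $E$ with two properties for $0<r\leq1$: Euclidean balls of radius $r$ have $\nu$-measure at most $Cr^\kappa$, and $r$-separated subsets of $E$ have at most $Cr^{-\kappa}$ points. For $\kappa=2k$ we take a cube centred at $0$ with normalized Lebesgue measure, and for $\kappa=0$ a point. In the other cases we take a product of $2k$ self-similar Cantor sets of dimension $\kappa/(2k)$. Let
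$$P=E\times\{|z|\leq r_0,\ |w|\leq r_0\}.$$
Let $\mu$ be the probability measure on $P$ which is the product of $\nu$ and of the normalized Lebesgue measure in $(z,w)$.

\begin{lemma}\label{l:mu}
The measure $\mu$ is $\gamma$-admissible. If $M$ is standard, then $\mu(B(x,r))\leq Cr^{Q-\gamma}$.
\end{lemma}

\begin{proof}
For $\gamma=0$, admissibility is clear. By Lemma~\ref{l:trace}, it remains to prove the bound on balls. Let $B=B(x,r)$ meet $P$, with $r$ small. The set $y(B)$ has Euclidean diameter at most $Cr$. For $a\in E$, let $B_a=\{(z,w):(a,z,w)\in B\cap P\}$, and consider the map
$$(\xi,z,w)\longmapsto\exp\Big(\sum_j\xi_jX_j\Big)(a,z,w),\qquad|\xi|\leq r,\quad(z,w)\in B_a.$$
The $y$-coordinate of the image is $a+\xi$, so this map is injective. Its Jacobian is close to $1$, and its image lies in $B(x,Cr)$. Hence $r^{2k}|B_a|\leq Cr^Q$. Integrating in $a$ gives $\mu(B)\leq Cr^\kappa r^{Q-2k}=Cr^{Q-\gamma}$.
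\end{proof}

We fix an integer $m\geq s$ for which \eqref{e:trace} holds. Let $T\in(0,1)$. Consider the intervals $I_l=(lT/2,(l+1)T/2)$, $l\in\Z$, and let $\mathcal L$ be the set of $l$ such that $I_l\subset[-2,1]$. Then $\#\mathcal L\leq6/T$, and
\begin{equation}\label{e:intervals}
\text{for every $z\in[-r_0,r_0]$ there is $l\in\mathcal L$ with }I_l\subset(z-T,z).
\end{equation}
We shall keep track of the peaks of our waves in the moving coordinates $(y,z-t)$.

\begin{definition}
A {\it screen} is an open set $\Omega\subset\R^{2k}\times\R$ which meets $\{y\}\times I_l$ for every $y\in E$ and every $l\in\mathcal L$.
\end{definition}

\begin{lemma}\label{l:step}
Let $\Omega$ be a screen. For every sufficiently large $R$, there are a screen $\Omega'\subset\Omega$ and a smooth function $v$, supported in $\R\times K$, such that:
\begin{enumerate}
\item $\Re v(t,x)\geq1/2$ whenever $x=(y,z,w)\in P$ and $(y,z-t)\in\Omega'$;
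\item $\|v(0)\|_{H^s}+R^s\|v(0)\|_{L^2}\leq CT^{-1/2}$;
\item $\big\|\sup_{0\leq t\leq T}|e^{-itL}v(0)-v(t)|\big\|_{L^2(\mu)}\leq CT$.
\end{enumerate}
The constant $C$ does not depend on $T$, $\Omega$ or $R$.
\end{lemma}

\begin{proof}
Only the lower bound on $R$ will depend on $T$ and $\Omega$.

\medskip

\noindent$\bullet$ {\it The core of a packet.} For $\delta\in(0,1)$, $a\in E$ and $b\in\R$, let
$$\mathcal O_{a,b}=\big\{(y,\sigma):\ |y-a|<\delta R^{-1},\ \ |\sigma-\tfrac12\omega(a,y)-b|<\delta R^{-2}\big\}.$$
Since $\omega(a,y)=\omega(a,y-a)$, this set lies within distance $C/R$ of $(a,b)$. If $x\in P$ and $(y,z-t)\in\mathcal O_{a,b}$, Proposition~\ref{p:phase} gives $|A_a(x)-1|\leq C\delta$ and $R^2|\phi_a(x)-t-b|\leq C\delta$. We fix $\delta$, independently of $T$, $\Omega$ and $R$, so small that
\begin{equation}\label{e:core}
\Re v_{a,b}(t,x)\geq3/4\qquad\text{if }x\in P\text{ and }(y,z-t)\in\mathcal O_{a,b}.
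\end{equation}

\medskip

\noindent$\bullet$ {\it Choice of the packets.} The set $E$ is compact and $\Omega$ is a screen. So there is $\eps>0$ such that, for all $a\in E$ and $l\in\mathcal L$, the set $\Omega\cap(\R^{2k}\times I_l)$ contains an open ball of radius $2\eps$ centred at some point $(a,\beta_{a,l})$.

Let $\mathcal A\subset E$ be a maximal set of points at mutual distance at least $\delta/R$. Then $\#\mathcal A\leq CR^\kappa$, and every point of $E$ is at distance less than $\delta/R$ from $\mathcal A$. Call $a,a'\in\mathcal A$ {\it neighbours} if $|a-a'|\leq R^{-1+1/(8k)}$. By comparing volumes, each point has at most $CR^{1/4}$ neighbours.

For each $l$, choose numbers $b_{a,l}\in[\beta_{a,l}-\eps,\beta_{a,l}+\eps]$ one after another, so that those of distinct neighbours differ by at least $R^{-1/2}$. This is possible for large $R$, since at each choice the forbidden set has length at most $CR^{-1/4}$. For $l\neq l'$ we automatically have $|b_{a,l}-b_{a',l'}|\geq2\eps$. Thus, for large $R$,
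\begin{equation}\label{e:sep}
|b_{a,l}-b_{a',l'}|\geq R^{-1/2}\qquad\text{if $a,a'$ are neighbours and $(a,l)\neq(a',l')$.}
\end{equation}
With $(a,l)$ running over $\mathcal A\times\mathcal L$, define
$$v=\sum_{a,l}v_{a,b_{a,l}},\qquad\mathcal R=(i\partial_t+\Delta)v,\qquad\Omega'=\bigcup_{a,l}\mathcal O_{a,b_{a,l}}.$$
For large $R$, the set $\mathcal O_{a,b_{a,l}}$ is contained in $\Omega\cap(\R^{2k}\times I_l)$. It meets $\{y\}\times\R$ whenever $|y-a|<\delta/R$. Hence $\Omega'$ is a screen contained in $\Omega$.

\medskip

\noindent$\bullet$ {\it Proof of (1).} Let $x\in P$ and $(y,z-t)\in\mathcal O_{a,b_{a,l}}$, and let $(a',l')\neq(a,l)$. If $a'$ is not a neighbour of $a$, then $1+R|y-a'|\geq R^{1/(8k)}$. If it is a neighbour, then $|\omega(a',y)|\leq CR^{-7/8}$. Since $|z-t-b_{a,l}|\leq C/R$, it then follows from \eqref{e:sep} that
$$R^2|z-\tfrac12\omega(a',y)-t-b_{a',l'}|\geq\tfrac12R^{3/2}.$$
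In both cases, Lemma~\ref{l:packet} shows that the packet indexed by $(a',l')$ is $O(R^{-N})$ at $(t,x)$, for every $N$. There are at most $CR^\kappa/T$ packets, so for large $R$ those other than $v_{a,b_{a,l}}$ contribute at most $1/4$. Together with \eqref{e:core}, this proves (1).

\medskip

\noindent$\bullet$ {\it Proof of (2).} Take $N>2k$ and $R^2\eps\geq1$. The points of $\mathcal A$ are $\delta/R$-separated, and for fixed $a$ the numbers $b_{a,l}$ are $R^{-2}$-separated. Therefore
$$\sum_{a,l}W_{a,b_{a,l}}^{-N}\leq C,\qquad\int_K\sum_{a,l}W_{a,b_{a,l}}^{-N}\,dx\leq CT^{-1}R^\kappa R^{-2k-2}=CT^{-1}R^{-2s}.$$
By Lemma~\ref{l:packet} and the inequality $\|h\|_{L^2}^2\leq\|h\|_{L^\infty}\|h\|_{L^1}$, we get for all $t$
\begin{equation}\label{e:norms}
\|v(t)\|_{m+1,R}+\|\mathcal R(t)\|_{m+1,R}\leq CT^{-1/2}R^{-s}.
\end{equation}
This implies (2), since $\|h\|_{H^s}\leq R^s\|h\|_{m,R}$.

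\medskip

\noindent$\bullet$ {\it Proof of (3).} The difference $h(t)=e^{-itL}v(0)-v(t)$ satisfies $i\partial_th=Lh-\mathcal R$ and $h(0)=0$. Duhamel's formula and \eqref{e:norms} give
$$\|h(t)\|_{m+1,R}\leq CT^{1/2}R^{-s},\qquad0\leq t\leq T.$$
If $R^{-2}\leq T$, the equation then gives the same bound for $\|R^{-2}\partial_th(t)\|_{m,R}$. By Lemma~\ref{l:max}, and because $\gamma+2=2s$,
\[
\int\sup_{0\leq t\leq T}|h|^2\,d\mu\leq CR^{\gamma+2}\cdot T\cdot TR^{-2s}=CT^2.\qedhere
\]
\end{proof}

\subsection{Superposition of many frequencies}

\begin{proposition}\label{p:many}
For every $T\in(0,1)$ there is $g\in C_c^\infty(M)$ such that
$$\|g\|_{H^s}\leq T\qquad\text{and}\qquad\mu\Big\{x:\ \sup_{0<t<T}|e^{-itL}g(x)|\leq\frac14\Big\}\leq CT^2,$$
with $C$ independent of $T$.
\end{proposition}

\begin{proof}
Start from the screen $\Omega_0=\R^{2k}\times\R$ and apply Lemma~\ref{l:step} repeatedly. We obtain frequencies $R_j$, screens $\Omega_0\supset\Omega_1\supset\cdots$, and functions $v_j$. Put $g_j=v_j(0)$. We have
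$$\big|(g_j,g_1+\dots+g_{j-1})_{H^s}\big|\leq\|g_j\|_{L^2}\,\|g_1+\dots+g_{j-1}\|_{H^{2s}}.$$
By Lemma~\ref{l:step}(2), we can take $R_j$ so large that this is at most $1$. Then $\|g_1+\dots+g_J\|_{H^s}^2\leq CJ/T$. Hence, for $J$ large enough,
$$g=\frac1J\sum_{j=1}^Jg_j$$
satisfies $\|g\|_{H^s}\leq T$.

Let $x=(y,z,w)\in P$. By \eqref{e:intervals}, and since $\Omega_J$ is a screen, there is $t\in(0,T)$ with $(y,z-t)\in\Omega_J$. This point belongs to every $\Omega_j$ with $j\leq J$. So the function $\bar v=J^{-1}\sum_{j\leq J}v_j$ satisfies $\Re\bar v(t,x)\geq1/2$. On the other hand, Lemma~\ref{l:step}(3) and the triangle inequality give
$$\Big\|\sup_{0\leq t\leq T}|e^{-itL}g-\bar v(t)|\Big\|_{L^2(\mu)}\leq CT.$$
The conclusion follows from Chebyshev's inequality.
\end{proof}

\subsection{End of the proof of Theorems~\ref{t:ae} and~\ref{t:dim}}
Since $s>\gamma/2$, Proposition~\ref{p:suff}(1) assigns to each $f\in H^s$ a function $u(\cdot,x)\in L^2(0,1)$ for $\mu$-almost every $x$. For $f\in H^\infty$ it is the smooth solution of \eqref{e:S}. For each integer $N\geq1$, let
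$$\mathcal U_N=\Big\{f\in H^s:\ \mu\big\{x:\|u(\cdot,x)\|_{L^\infty(0,1/N)}>N\big\}>1-\frac1N\Big\}.$$

The set $\mathcal U_N$ is open. Indeed, suppose that a sequence of data outside $\mathcal U_N$ converges to $f$. Along a subsequence, the solutions converge in $L^2(0,1)$ for $\mu$-almost every $x$. The norm of $L^\infty(0,1/N)$ is lower semicontinuous on $L^2(0,1)$, so Fatou's lemma gives $f\notin\mathcal U_N$.

The set $\mathcal U_N$ is also dense. Let $f\in H^\infty$, and let $C_f$ be the maximum of $|e^{-itL}f|$ on $[0,1]\times P$. Take $g$ from Proposition~\ref{p:many}. If $T$ is small enough, then
$$f+4(C_f+N)\,g\in\mathcal U_N,$$
and this function tends to $f$ in $H^s$ as $T\to0$. It remains to recall that $H^\infty$ is dense in $H^s$.

By Baire's theorem, $\mathcal U=\bigcap_N\mathcal U_N$ is a dense $G_\delta$. Let $f\in\mathcal U$ and $T\in(0,1)$. For every $N\geq1/T$ we have $\mu\{x:\|u(\cdot,x)\|_{L^\infty(0,T)}>N\}>1-1/N$. So this norm is infinite $\mu$-almost everywhere. Letting $T\to0$ along a sequence, we conclude that
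\begin{equation}\label{e:full}
\mu(\mathcal B(f))=1\qquad\text{for all }f\in\mathcal U.
\end{equation}

For Theorem~\ref{t:ae}(2), take $\gamma=0$. Then $s=1$, the set $P$ is a neighbourhood of $x_0$, and $\mu$ is equivalent to $dx$ on $P$. We cover $M_0$ by countably many such neighbourhoods and intersect the corresponding sets $\mathcal U$.

For Theorem~\ref{t:dim}(2), take $\gamma=2s-2\in[0,2k]$. By \eqref{e:full}, Lemma~\ref{l:mu} and the mass distribution principle, $\mathcal H^{Q-\gamma}(\mathcal B(f))>0$ for all $f\in\mathcal U$. \qed

\appendix

\section{Structures satisfying the geometric condition}\label{a:examples}
We prove Proposition~\ref{p:examples}.

\subsection{Non-degenerate Levi forms}
Let $2k=\operatorname{rank}D$ and $p=n-2k$. Let $\vartheta$ be the restriction of the Liouville form to the manifold $\Sigma=D^\perp$, which has dimension $2(k+p)$. If $\theta_1,\dots,\theta_p$ is a local frame of $D^\perp$ and $\eta_1,\dots,\eta_p$ are the associated fibre coordinates, then $\vartheta=\sum\eta_j\theta_j$. The top-degree form $(d\vartheta)^{k+p}$ is a non-zero constant multiple of
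$$\bigwedge_{j=1}^p(d\eta_j\wedge\theta_j)\wedge\Big(\sum_j\eta_j\,d\theta_j\Big)^k.$$
It does not vanish at $\eta$, because $\Lambda_\eta$ is non-degenerate. So $d\vartheta$ is symplectic near $\eta$. The function $\tau$ is smooth there and homogeneous of degree one. After rescaling $\eta$, we may assume that $\tau(\eta)=1$.

The tangent space $\mathcal F\subset T_\eta\Sigma$ to the fibre is isotropic and has dimension $p$. By homogeneity, $d\tau$ does not vanish on $\mathcal F$. Let $h_1$ be the Hamiltonian vector of $\tau$ at $\eta$. Choose a basis $e_1,\dots,e_p$ of $\mathcal F$ with $d\vartheta(h_1,e_j)=\delta_{1j}$. This partial symplectic basis can be completed \cite[Section 21.1]{Hor85}. In particular, there is an isotropic space $\mathcal W=\operatorname{span}(h_1,\dots,h_p)$ with $d\vartheta(h_i,e_j)=\delta_{ij}$. Its symplectic orthogonal $\mathcal C$ has dimension $n$ and satisfies
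$$\mathcal W\subset\mathcal C\subset\ker d\tau,\qquad\mathcal C\cap\mathcal F=\{0\}.$$

By Darboux's theorem \cite[Section 21.1]{Hor85}, there are symplectic coordinates centred at $\eta$, one of which is $\tau-1$. In these coordinates, regard the linear space $\mathcal C$ as a submanifold of $\Sigma$. It lies in $\{\tau=1\}$, and the restriction of $d\vartheta$ to it has constant rank $n-p=2k$. It is transverse to the fibre at $\eta$, so near $\eta$ it is the graph of a section $\theta$ of $D^\perp$. Then $\tau(\theta)=1$, and $d\theta=\theta^*d\vartheta$ has rank $2k$. Finally, $d\theta|_D=\Lambda_\theta$ is non-degenerate near $x_0$. This is {\bf (C$_k$)}.

\subsection{Nilpotent groups}
Let $\mathfrak d$ be the proper generating subspace of the Lie algebra $\mathfrak g$ which defines $D$. Put $\mathfrak g^1=\mathfrak g$ and $\mathfrak g^{j+1}=[\mathfrak g,\mathfrak g^j]$. There is a largest $r$ such that $\mathfrak d+\mathfrak g^r=\mathfrak g$, and $r\geq2$ because $\mathfrak d$ generates $\mathfrak g$.

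Choose a non-zero $\theta\in\mathfrak g^*$ vanishing on $\mathfrak d+\mathfrak g^{r+1}$, and view it as a left-invariant form. Then $d\theta(X,Y)=-\theta([X,Y])$. This $2$-form is not zero, since $\theta$ does not vanish on $\mathfrak g^r\subset[\mathfrak g,\mathfrak g]$. Its kernel contains $\mathfrak g^r$, so it has the same rank on $\mathfrak d$ as on $\mathfrak g$. The function $\tau(\theta)$ is a positive constant, which we normalize to $1$. This proves {\bf (C$_k$)} on $G$ and on its quotients.

In the stratified case $r=2$, and the restriction of $\theta$ to the second layer can be any non-zero linear form. The Levi form of a covector depends only on this restriction, so the maximal rank can be achieved. \qed

\section{A sub-Laplacian with a smaller threshold}\label{a:counter}

Let $M=\mathbf H^1\times\R_w$ with the Lebesgue measure and the orthonormal frame $\partial_w$, $e^wV_1$, $e^wV_2$. Then
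$$L=-\partial_w^2-e^{2w}(V_1^2+V_2^2).$$
The frame is left-invariant on the semidirect product of $\mathbf H^1$ with its group of dilations, so the distance is complete. The structure is equiregular of step two, with tangent group $\mathbf H^1\times\R$. The sections of $D^\perp$ with $\tau=1$ are $\pm e^{-2w}(dz-\frac12\omega(y,dy))$. Their differentials have rank four, so $M_0=\emptyset$.

\begin{proposition}
For this structure, $\mathcal D(f)$ has measure zero for all $f\in H^s$ with $s>1/2$.
\end{proposition}

\begin{proof}
As in the Euclidean argument of Sj\"olin \cite{Sjo} and Vega \cite{Veg}, we use local smoothing. Let $\beta(w)=\arctan w-\pi/2$, so that $\beta<0<\beta'$. The operator $\mathcal M=-i(\beta\partial_w+\beta'/2)$ is symmetric and bounded from $H^1$ to $L^2$. For $h\in C_c^\infty(M)$,
$$(i[L,\mathcal M]h,h)=\int\Big(2\beta'|\partial_wh|^2+2|\beta|e^{2w}\big(|V_1h|^2+|V_2h|^2\big)-\frac12\beta'''|h|^2\Big)dx.$$
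As an identity of quadratic forms, this extends to $h\in H^2$ by density. For $h=e^{-itL}g$, the left-hand side is $\frac d{dt}(\mathcal Mh,h)$. Integrating in time, we obtain for every $w_0>0$ and $g\in H^\infty$
\begin{equation}\label{e:smoothing}
\int_0^1\int_{|w|\leq w_0}|\nabla e^{-itL}g|^2\,dx\,dt\leq C_{w_0}\|g\|_{L^2}\|g\|_{H^1}.
\end{equation}

Let $f_j$ be as in Section~\ref{s:suff}, with $j\geq1$. Put $R=2^j$ and $h=e^{-itL}f_j$, and let $\chi=\chi(w)\geq0$ be smooth with compact support. We have
$$\int\chi|h|^2dx=\int\langle\nabla L^{-1}h,\nabla(\chi\bar h)\rangle\,dx.$$
We apply the Cauchy--Schwarz inequality, and then \eqref{e:smoothing} with $g=L^{-1}f_j$ and with $g=f_j$. This gives
$$\int_0^1\!\!\int\chi|h|^2\,dx\,dt\leq CR^{-3/2}R^{1/2}\|f_j\|_{L^2}^2=CR^{-1}\|f_j\|^2_{L^2}.$$
The same bound holds for $R^{-2}\partial_th$, which is the solution with datum $-iR^{-2}Lf_j$. By \eqref{e:sob},
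$$\int\chi\sup_{0\leq t\leq1}|e^{-itL}f_j|^2\,dx\leq C2^j\|f_j\|_{L^2}^2\leq C2^{j(1-2s)}\|f\|^2_{H^s}.$$
For $s>1/2$ the square roots of these bounds are summable, so almost every point is a convergence point.
\end{proof}

\end{document}
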